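\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title{On the Free Energy and Cumulants of the Erd\H os-R\'enyi Matrix Model at Negative Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Erd\H os-R\'enyi graph $G(n,p)$ weighted by the exponential of its number of $q$-step walks. For every negative coupling, we show that the free energy and all the cumulants have complete expansions in powers of $1/(np)$, uniformly from bounded mean degree to dense graphs. At fixed mean degree, the free energy exists and all the cumulants converge on an interval of couplings. For $q=2$ this interval is the whole negative half-line. For $q=7$ and large mean degree it is not, because the model has a first-order phase transition.
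\end{abstract}

\section{Introduction}

The diagram expansion of a matrix integral is at first a formal series. A separate argument is needed to show that it describes the free energy at non-zero coupling; for hermitian matrices, see \cite{EM,BG}.

A discrete version of this problem was posed by Khorunzhiy \cite{K}. Let $A=(a_{ij})$ be the adjacency matrix of $G(n,p)$, let $q\ge2$, and put
\[
c=np,\qquad Y=\sum_{i,j=1}^n(A^q)_{ij},\qquad H=\frac{Y}{c^{q-1}},\qquad
f_n(t)=\frac1{nc}\log\E\,e^{tH}. \tag{1.1}
\]
The main theorem of \cite{K} says that the normalized cumulants $f_n^{(k)}(0)$ converge in the full ($p$ fixed), dilute ($1\ll c\ll n$) and sparse ($c$ fixed) regimes. The dilute limits are computed in \cite{K2}. The existence of $\lim f_n(t)$, and its relation to these numbers, are left open in \cite[Section 6.5]{K}.

If $t>0$ and $p\to0$, the complete graph alone gives $f_n(t)\ge tp^{-q}(1-1/n)^q+(2p)^{-1}\log p\to\infty$. We therefore take $t\le0$. Our main result is the expansion
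\[
f_n^{(k)}(t)=\sum_{j<K}c^{-j}\,\partial_t^k\Phi_j(t,p)+O(c^{-K}),\qquad -T\le t\le0, \tag{1.2}
\]
valid for all $k,K,T$, uniformly in $n$ and $p$ with $np\ge c_0(T)$. The coefficients are analytic and $\Phi_0$ is explicit. In the full and dilute regimes, the theorem of \cite{K} for $Y$ is the case $t=0$, $K=1$. In the sparse regime we extend that theorem to an interval of values of $t$.

It is natural to ask whether all derivatives converge for all $t\le0$ in the sparse regime as well. We prove that they do for $q=2$, and that this is false for $q=7$.

The model belongs to the exponential random graphs, for which the following is known. For fixed $p$, the limit of $f_n(t)$ is given by the variational formula of Chatterjee and Diaconis \cite{CD}. For fixed $c$, its existence is a short consequence of the large deviation principle of Bordenave and Caputo \cite{BC}. Neither result controls the variance or higher cumulants. Liu, Liu and Lu \cite{L1} obtain normal approximation and a cubic correction in dense models, where negative coefficients are required to be small. For the two-star model, which is our case $q=2$, the free energy is computed in \cite{M,L2}. The paper \cite{L2} also proves normal approximation for the number of edges at fixed mean degree, and at polynomially growing mean degree under a smallness condition on the coupling. Relation (1.2) needs no smallness condition and no rate of growth of $c$.

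We use the cavity method of statistical mechanics. The plan of improving a rough bound by inverting a linearized equation comes from the analysis of loop equations \cite{BG}. The moment arguments in Lemmas 2.1 and 3.4 follow Chatterjee \cite{C}.

The paper is organized as follows. Section 2 describes the Gibbs measure and its local structure. Section 3 bounds the cumulants. Section 4 states the main theorems and proves the convergence results. Section 5 establishes the phase transition, and Section 6 is a summary.

\section{The model with negative coupling}

Let $\beta=-t\in[0,T]$ and $n\ge2$. In Sections 2--4, constants may depend on $q$, $T$, a positive lower bound for $c$, and the orders of the moments or expansions considered. The norm of a measure is its total variation.

\subsection{Gibbs measure}

Let $\PP_\beta$ be the law of $G(n,p)$ reweighted by $e^{-\beta H}$, with expectation $\E_\beta$ and norms $\|\cdot\|_r$. For $k\ge1$, $nc\,f_n^{(k)}(t)$ is the $k$-th cumulant of $H$ under $\PP_\beta$. Put $\nabla_eH=H(G+e)-H(G-e)\ge0$. Given all other edges, $e$ is present with probability $p\varphi(\nabla_eH)$, where
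\[
\varphi(y)=\frac{e^{-\beta y}}{1-p+pe^{-\beta y}},\qquad \varphi'=-\beta\varphi(1-p\varphi). \tag{2.1}
\]
On $[0,\infty)$ the function $\varphi$ is non-increasing, is at most $1$, and has bounded derivatives. In particular $\PP_\beta$ is stochastically dominated by $G(n,p)$, also after conditioning on any set of edges. Let $x=x(\beta,p)\in[e^{-2qT},1]$ be the unique solution of
\[
x=\varphi(y_*),\qquad y_*=2qx^{q-1}. \tag{2.2}
\]
It is analytic on $[0,\infty)\times[0,1]$ by the implicit function theorem.

For $0\le a\le q$ define
\[
u_a(i)=c^{-a}\sum_j(A^a)_{ij},\qquad g_a(i,j)=c^{-a}(A^a)_{ij},\qquad v_a(i)=g_a(i,i).
\]
We call $\tau(i)=(u_a(i),v_a(i))_{0\le a\le q}$ the {\it type} of $i$, and $a$ the {\it index} of the coordinates $u_a,v_a$. Types belong to
$\Lambda=\{(u,v):u_0=v_0=1,\ c^au_a,c^av_a\in{\bf Z}_{\ge0}\}$. Put
\[
\nu_G=\frac1n\sum_i\delta_{\tau(i)},\qquad \bar\nu=\E_\beta\nu_G,\qquad
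\tau_*=\big((1,x,\dots,x^q),(1,0,\dots,0)\big).
\]

A family of walks that are attached to a fixed set of vertices and visit $s$ other vertices uses at least $s$ edges not contained in that set. Families of a given shape thus contribute $O(c^s)$ to an expectation in $G(n,p)$. By domination,
\[
\|\tau(i)\|_r=O(1),\qquad
\Big\|\nabla_{ij}H-2\sum_{a+b=q-1}u_a(i)u_b(j)\Big\|_r=O(1/c). \tag{2.3}
\]
For the same reason, arbitrary changes of a fixed finite set of edges change $\nabla_eH$ by $O(1/c)$ in every $L^r$.

\subsection{Removal of a vertex}

Let $G'$ be $G$ without the vertex $1$, and let $S$ be the set of neighbors of $1$. Primes refer to $G'$, and $\nu'=n^{-1}\sum_{j\ge2}\delta_{\tau'(j)}$. Define $\sigma=(\alpha,\rho)$ and $\hat\sigma$ by
\[
\alpha_a=\frac1c\sum_{j\in S}u'_a(j),\qquad \rho_a=\frac1c\sum_{j,l\in S}g'_a(j,l),\qquad
\hat\sigma=\frac1c\sum_{j\in S}\tau'(j).
\]
We identify sequences with their generating series modulo $z^{q+1}$. Cutting walks at their visits to $1$ gives
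\[
v(1)=\frac1{1-z^2\rho/c},\quad u(1)=\frac{1+z\alpha}{1-z^2\rho/c},\quad
H(G)-H(G')=c\,[z^q]\frac{(1+z\alpha)^2}{1-z^2\rho/c}. \tag{2.4}
\]
We write this as $\tau(1)=\Theta(\sigma)$ and $H(G)-H(G')=cD(\sigma)$. Both $\Theta$ and $D$ are polynomials in $\sigma$ and $1/c$ with non-negative coefficients. The coordinates of $\Theta$ of index $a$ depend only on coordinates of index less than $a$. At $1/c=0$ they reduce to $u_a=\alpha_{a-1}$ and $v_a=0$ for $a\ge1$, and $D$ reduces to
\[
D_\infty=2\alpha_{q-1}+\sum_{a+b=q-2}\alpha_a\alpha_b .
\]

We also need a Poisson version. For a finite measure $\nu$ on $\Lambda$, let $\Pi_\nu$ be the law of $\sigma=c^{-1}\sum\tau$, the sum running over a Poisson process of intensity $c\nu$. Let $\langle\cdot\rangle_\nu$ be the average over $\Pi_\nu$ reweighted by $e^{-\beta cD(\sigma)}$, and let $\cM(\nu)$ be the resulting law of $\Theta(\sigma)\in\Lambda$. The weight is decreasing, so the reweighted process is dominated by the Poisson one. The Mecke formula gives
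\[
\langle\sigma F(\sigma)\rangle_\nu=\int\tau\,\langle e_\tau(\sigma)F(\sigma+\tau/c)\rangle_\nu\,\nu(d\tau),\qquad
e_\tau(\sigma)=e^{-\beta c[D(\sigma+\tau/c)-D(\sigma)]}\le1. \tag{2.5}
\]

\subsection{Concentration of a type}

\st{Lemma 2.1.} {\it Let $c\ge1$. For each $r$ there is $r'$ such that, conditionally on $G'$ and with $\nu=\nu'$,
\[
\|\hat\sigma-x\tau_*\|_r\le C\,\nu(|\tau|^{r'})\big[\nu(|\tau-\tau_*|)+c^{-1/2}\big]. \tag{2.6}
\]
The same bound holds for $\sigma$ under $\langle\cdot\rangle_\nu$, for any probability measure $\nu$, with $x=x(\beta,0)$.}

\pf{Proof.} Let $\varepsilon$ stand for any expression of the form of the right-hand side. Put $Z=c^{-1}\sum_{j\in S}|\tau'(j)-\tau_*|$, so that $|\hat\sigma-\alpha_0\tau_*|\le Z$. Domination and Rosenthal's inequality give $\|Z\|_r\le\varepsilon$. It remains to bound $y=\alpha_0-x$.

We have $\rho\le\alpha$, and adding $j$ to $S$ increases $\rho$ by at most $2u'(j)/c$. Hence, by (2.4),
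\[
\nabla_{1j}H=\nabla D_\infty(\alpha)\cdot u'(j)+O\big(c^{-1}(|\alpha|+|\tau'(j)|)^q\big)
=y_*+2(q-1)x^{q-2}y+R_j,
\]
where $\|n^{-1}\sum_j|R_j|\|_r\le\varepsilon$. For even $r$, (2.1) gives
$\E[\alpha_0y^{r-1}]=n^{-1}\sum_j\E[\varphi(\nabla_{1j}H)y_j^{r-1}]$ with $|y_j-y|\le1/c$. Since $\varphi$ is non-increasing,
\[
\big[\varphi(y_*+2(q-1)x^{q-2}y)-x\big]y^{r-1}\le0 .
\]
Therefore $\|y\|_r^r\le\varepsilon\|y\|_r^{r-1}+Cc^{-1}(\|y\|_r+1/c)^{r-2}$, and (2.6) follows. In the Poisson case the same computation applies, with (2.5) in place of (2.1) and $\varphi(y)=e^{-\beta y}$. \hfill$\Box$

\st{Lemma 2.2.} {\it For $c\ge1$ and every $r$, we have $\|\tau(1)-\tau_*\|_r+\|\nabla_eH-y_*\|_r=O(c^{-0.47})$.}

\pf{Proof.} Let $e(G)$ be the number of edges. The inequality $Y\ge n(2e(G)/n)^q$ of Blakley and Roy \cite{BR} and convexity show that
\[
W=H-y_*e(G)+(q-1)ncx^q\ge0 .
\]
By (2.2), $\PP_\beta$ is the law of $G(n,px)$ reweighted by $e^{-\beta W}$. (For $q=2$ this change of measure is used in \cite{L2}.) The mean of $W$ in $G(n,px)$ is $O(n)$. By Jensen's inequality, the density of $\PP_\beta$ with respect to $G(n,px)$ is at most $e^{Cn}$.

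Apply Bernstein's inequality in $G(n,px)$ to the $2^n$ sums $\sum_i\pm(u_1(i)-x)$. For large $c$ we get
\[
\PP_\beta\big\{\nu_G(|u_1-x|)>c^{-0.48}\big\}\le \exp(Cn-nc^{0.04}/C)\le e^{-n}. \tag{2.7}
\]
Symmetry of $A$ gives $\nu_G(|u_{a+1}-xu_a|)\le\nu_G(u_a|u_1-x|)$, and $v_a\le u_{a-1}/c$ for $a\ge1$. Splitting according to whether $|\tau|\le c^{0.01}$, we obtain
\[
\nu_G(|\tau-\tau_*|)\le Cc^{0.01}\nu_G(|u_1-x|)+Cc^{-1}\nu_G(|\tau|^{102}). \tag{2.8}
\]
As $n\ge c$, this is $O(c^{-0.47})$ in every $L^r$. The same is true for $\nu'$, because $\sum_j|\tau(j)-\tau'(j)|\le C|\tau(1)|^2$. Now use (2.6), (2.4) and (2.3). \hfill$\Box$

\section{Cavity equation and bounds for the cumulants}

This section proves the following bound. We write $\hat c=c+2$.

\st{Lemma 3.1.} {\it There are $c_0(T)<\infty$ and $\beta_0(c)>0$ such that $|f_n^{(k)}(-\beta)|\le\hat c^{\,C_k}$ for all $k\ge1$ and all $n$, in each of the following cases:

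A) $c\ge c_0(T)$ and $\beta\le T$;

B) $c$ is fixed and $\beta\le\beta_0(c)$;

C) $c$ is fixed, $q=2$ and $\beta\le T$.}

\medskip
Suppose the bound fails for some $k$. Then there is a sequence of parameters whose $j$-th term satisfies $|f_n^{(k)}|>\hat c^{\,j}$. Since (2.3) gives $|f_n^{(k)}|\le C(n\hat c)^k$, along this sequence
\[
n\to\infty,\qquad \hat c=n^{o(1)}. \tag{3.1}
\]
It therefore suffices to prove $|f_n^{(k)}|\le\hat c^{\,O(1)}$ along every sequence satisfying (3.1), and we fix such a sequence. The abbreviation w.o.p.\ means ``with probability $1-O(n^{-M})$ for every $M$''. By domination, all degrees are at most $\bar d=\hat c\log^2n=n^{o(1)}$ w.o.p. In this section we replace $x$ by $x(\beta,0)$, which changes it by $O(p)=O(1/c)$.

\subsection{The linearized equation}

The derivative of $\nu\mapsto\cM(\nu)(h)$ in a direction $\lambda$ is $\lambda(\cL_\nu h)$, where
\[
\cL_\nu h(\tau)=c\,\big\langle e_\tau(\sigma)\,[h(\Theta(\sigma+\tau/c))-\cM(\nu)(h)]\big\rangle_\nu . \tag{3.2}
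\]
This operator annihilates constants and has norm at most $2c$ on $\ell^\infty(\Lambda)$. So $\cM$ is $2c$-Lipschitz.

\st{Lemma 3.2.} {\it In each of the cases A--C there is a convex set $\cG$ of probability measures on $\Lambda$ with the following properties. It contains $\bar\nu$, and it contains $\nu_G$ w.o.p. If $\cL$ is the average of $\cL_\nu$ over a segment in $\cG$, then $I-\cL$ has a linear right inverse on $\ell^\infty(\Lambda)$ of norm at most $\hat c^{\,O(1)}$.}

\pf{Proof.} For fixed $r$, we have $\nu_G(|\tau|^r)\le C_r$ w.o.p. Indeed, $\nu_G(u_a^r)$ is increasing and is a normalized count of connected graphs. In $G(n,p)$ its mean is bounded. Its central moment of order $2l$ is at most $\hat c^{\,O(1)}n^{-l}$, because only unions with at most $l$ components contribute.

In cases A and B we use a truncation. Let $\tilde\cL$ be defined as $\cL$, with all averages in (3.2), including $\cM(\nu)$, conditioned on $\sigma\in\cA$ for a set $\cA$ chosen below. Then
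\[
\|\cL-\tilde\cL\|\le Cc\,\sup_{\nu\in\cG}\langle 1_{\sigma\notin\cA}\rangle_\nu . \tag{3.3}
\]
Let $\cK_l$ be the set of non-negative vectors with $u_0=v_0=1$ and $u_a,v_a\le B_a$ for $1\le a\le l$. We shall choose the $B_a$ so that $\Theta(\sigma+\tau/c)\in\cK_l$ for $\sigma\in\cA$ and $\tau\in\cK_{l-1}$. A solution of $h=\phi+\tilde\cL h$ on $\cK_q\cap\Lambda$ then extends, by the equation itself, to $\cK_{q-1}\cap\Lambda,\dots,\cK_0\cap\Lambda=\Lambda$. This costs a factor $(1+2c)^q$ in the bound.

\pf{Case A.} Here $o(1)$ refers to $c\to\infty$. Let $\cG$ be defined by $\nu(|\tau-\tau_*|)\le c^{-0.45}$ and $\nu(|\tau|^r)\le C_r$, with $r$ large and fixed. The first two properties follow from Lemma 2.2, (2.7) and (2.8). Put $\sigma_*=x\tau_*$, $\cA=\{|\sigma-\sigma_*|\le c^{-2/5}\}$ and $B_a=2$. By Lemma 2.1, the right-hand side of (3.3) is $O(c^{-3q-1})$.

We first compute $\Sigma=c\,\Cov(\sigma)$. Relation (2.5) gives
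\[
\Sigma=\int\tau\big[\langle e_\tau\rangle\tau^{\sf T}+c\,\Cov(e_\tau,\sigma^{\sf T})\big]\nu(d\tau).
\]
The derivatives of $e_\tau(\sigma)$ are bounded by fixed polynomials. By Lemma 2.1 and the Cauchy-Schwarz inequality, replacing $\tau$ by $\tau_*$ costs $O(c\cdot c^{-0.9}\cdot c^{-0.225})$. Expanding at $\sigma_*$, we get
$\Sigma=x\tau_*\tau_*^{\sf T}(I-\beta D_\infty''\Sigma)+o(1)$. Hence
\[
\Sigma=\frac{x}{1+\gamma}\,\tau_*\tau_*^{\sf T}+o(1),\qquad \gamma=2\beta(q-1)x^{q-1}.
\]
Conditioning on $\cA$ changes $\Sigma$ by $o(1)$.

Let $h\in C^2(\cK_q)$ and $\tilde h=h\circ\Theta$. With averages conditioned on $\cA$, expression (3.2) equals
\begin{align*}
&\big\langle e_\tau\,c[\tilde h(\sigma+\tau/c)-\tilde h(\sigma)]\big\rangle+c\,\Cov(e_\tau,\tilde h)\\
&\qquad=e_\tau(\sigma_*)\,\tau^{\sf T}(I-\beta D_\infty''\Sigma)\nabla\tilde h(\sigma_*)+o(1)\|h\|_{C^2}.
\end{align*}
This holds in the norm of $C^2(\cK_q)$. Indeed, two derivatives of $c\tilde h(\sigma+\tau/c)$ in $\tau$ give a factor $1/c$, and the Taylor remainder in the covariance term is $O(c\cdot c^{-6/5})\|h\|_{C^2}$. Thus $\tilde\cL=\cL_\infty+o(1)$ as operators on $C^2(\cK_q)$, where
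\[
\cL_\infty h=\exp\Big(-2\beta\sum_{a=0}^{q-1}x^{q-1-a}u_a\Big)
\Big[\sum_{a=1}^q x^{-a}\eta_au_{a-1}-2\beta\zeta\sum_{a=0}^{q-2}x^{q-2-a}u_a\Big],
\]
$\eta_a=x^a\partial_{u_a}h(\tau_*)$ and $\zeta=(1+\gamma)^{-1}\sum_a\eta_a$. The equation $h-\cL_\infty h=\phi$ reduces to the system
\[
\eta_a-\eta_{a+1}+2\beta x^{q-1}\zeta\,(1_{a\le q-1}+1_{a\le q-2})=x^a\partial_{u_a}\phi(\tau_*),\qquad 1\le a\le q,
\]
with $\eta_{q+1}=0$. Multiply by $a$ and sum. The left-hand side becomes $(1+q\gamma)\zeta$. This determines $\zeta$, and then all the $\eta_a$. So $I-\cL_\infty$ has a uniformly bounded inverse on $C^2(\cK_q)$, and so has $I-\tilde\cL$ for $c\ge c_0(T)$.

A function on $\cK_q\cap\Lambda$ extends linearly to $C^2(\cK_q)$ by disjoint bumps, at the cost of a factor $Cc^{2q}$. The values of $\tilde\cL h$ on $\Lambda$ involve only the values of $h$ on $\Lambda$. Thus $I-\tilde\cL$ has a right inverse on $\ell^\infty(\Lambda)$ of norm $O(c^{3q})$. A Neumann series and (3.3) finish this case.

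\pf{Case B.} Take $\cG=\{\nu(|\tau|)\le C_1\}$ and $\cA=\{|\sigma|\le B\}$, and choose $B_1,\dots,B_q$ successively. The right-hand side of (3.3) is $O(1/B)$. Replace the explicit factor $e_\tau$ in $\tilde\cL$ by $1$. On $\cK_q\cap\Lambda$ this changes the operator by at most $C(B)\beta$. The new operator lowers the largest index on which a function depends, so its $(q+1)$-th power is zero. For $\beta$ small in terms of $B$, we get a right inverse of $I-\tilde\cL$ bounded independently of $B$. Now choose $B$ large, and then $\beta_0$ small.

\pf{Case C.} Let $\cG$ contain all probability measures. Here $e_\tau(\sigma)=h_0(\tau)e^{-2\beta(\alpha_0+1/c)}$ with $h_0=e^{-2\beta u_1}$. The operator $\cL_\nu$ maps every function to a function of $u_1$, and functions of $u_1$ to multiples of $h_0$. By (2.5), $\nu(\cL_\nu h_0)=c\,\Cov(\alpha_0,e^{-2\beta\alpha_0})\le0$. So $\cL h_0=\lambda h_0$ with $\lambda\le0$, and $(I-\cL)^{-1}=I+\cL+\cL^2/(1-\lambda)$. \hfill$\Box$

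\subsection{The empirical measure of types}

Below, products and exponentials of measures are taken with respect to convolution. All these measures live on the semigroup $\{c^{a+1}\alpha_a,c^{a+1}\rho_a\in{\bf Z}_{\ge0}\}$, which $\Theta$ maps into $\Lambda$. Two vertices are {\it close} if their distance is at most $q$. The {\it data} of a tuple of distinct vertices are the numbers $u_a(i)$ and $g_a(i,j)$, with $a\le q$ and $i,j$ in the tuple.

\st{Lemma 3.3.} {\it Fix $G'$, and let $S$ contain each vertex independently with probability $p$. Then $\sigma$ has the law $\Pi_{\nu'}\sum_{U\subset\{2,\dots,n\}}\Gamma_U$. Here $\Gamma_\emptyset=1$, and $\Gamma_U$ is a signed measure determined by the data of $U$ in $G'$. We have $\|\Gamma_U\|\le(Cp)^{|U|}$, and $\|\Gamma_U\|\le(Cp)^{2|U|}$ if no two vertices of $U$ are close. If the degrees of $G'$ are at most $\bar d$, then for large $n$ and all $l\ge1$}
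\[
\sum_{|U|=l}\|\Gamma_U\|\le n^{-l/3},\qquad \sum_{U\ne\emptyset}\|\Gamma_U\|\le n^{-1+o(1)}. \tag{3.4}
\]

\pf{Proof.} Let $T_j=\delta_{\tau'(j)/c}$, so that $\Pi_{\nu'}=\prod_je^{p(T_j-1)}$. Put $y_j=(1-p)e^{-p(T_j-1)}-1$, $z_j=pT_je^{-p(T_j-1)}$ and
\[
\Gamma_U=\sum_{S\subset U}\delta_{\sigma(S)-\hat\sigma(S)}\prod_{j\in S}z_j\prod_{j\in U\setminus S}y_j .
\]
Summing over $U$ gives the stated law. We have $\|y_j\|,\|z_j\|\le Cp$ and $\|y_j+z_j\|\le Cp^2$. Also $\Gamma_U$ factorizes over the components of $U$ for the relation of closeness. The singletons have total weight $O(np^2)$. There are at most $n(C\bar d^{\,q})^s$ connected sets of size $s\ge2$, each of weight at most $(Cp)^s$. These bounds imply (3.4). \hfill$\Box$

\medskip
For a function $\psi$ on $\Lambda$ and a signed measure $\Gamma$, define
\[
N^\nu_\psi(\Gamma)=\frac{\int\psi(\Theta(\sigma))e^{-\beta cD(\sigma)}\,d(\Pi_\nu\Gamma)}{\int e^{-\beta cD(\sigma)}\,d\Pi_\nu}.
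\]
Monotonicity of $D$ gives $|N_\psi^\nu(\Gamma)|\le\|\psi\|_\infty\|\Gamma\|$. By Lemma 3.3, for every $\nu$,
\[
\E_\beta[\psi(\tau(1))\,|\,G']=\frac{N^\nu_\psi(\Gamma)}{N^\nu_1(\Gamma)},\qquad
\Gamma=e^\lambda\sum_U\Gamma_U,\qquad \lambda=c\int\delta_{\tau/c}\,(\nu'-\nu)(d\tau). \tag{3.5}
\]

\st{Lemma 3.4.} {\it We have $\|\nu_G-\bar\nu\|\le n^{-2/5}$ w.o.p., and $\|\cM(\bar\nu)-\bar\nu\|\le n^{-2/5}$ for large $n$.}

\pf{Proof.} Let $|\phi|\le1$ and $X=(\nu_G-\cM(\nu_G))(\phi)$, and define $X'$ in the same way from $\nu'$. Suppose the degrees are at most $\bar d$. Then $\|\nu_G-\nu'\|$, $\|\cM(\nu_G)-\cM(\nu')\|$ and $|X-X'|$ are at most some $\varepsilon=n^{-1+o(1)}$. By (3.5) with $\nu=\nu'$, so is $|\E_\beta[\phi(\tau(1))|G']-\cM(\nu')(\phi)|$. Using symmetry and then conditioning on $G'$, we find for every $M$
\[
\E_\beta X^{2l}=\E_\beta\big[(\phi(\tau(1))-\cM(\nu_G)(\phi))X^{2l-1}\big]
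\le C\varepsilon\,\E_\beta(|X|+\varepsilon)^{2l-2}+O(n^{-M}).
\]
Hence $\|X\|_{2l}\le n^{-1/2+o(1)}$. Apply this to the indicators of the $n^{o(1)}$ types compatible with the degree bound. Since both measures have mass one, $\|\nu_G-\cM(\nu_G)\|\le n^{-0.45}$ w.o.p.

Let $\nu_0,\nu_1\in\cG$ both satisfy this inequality, and let $\cL$ be the average over the segment between them. Then $|(\nu_1-\nu_0)(h-\cL h)|\le2n^{-0.45}\|h\|_\infty$ for all $h$. Lemma 3.2 gives $\|\nu_1-\nu_0\|\le n^{-0.44}$. Both assertions follow, since $\cM$ is $2c$-Lipschitz. \hfill$\Box$

\subsection{Proof of Lemma 3.1}

A {\it kernel} is a function $\psi$ of the data ${\bf d}$ of $(1,\dots,m)$ such that
\[
|\psi|\le(\hat c+\min(|{\bf d}|,\bar d))^C .
\]
The function may vary along the sequence (3.1), but $m$ and $C$ are fixed. By the resolvent identity, the data of a tuple determine its data after edges inside it are changed, as well as the resulting change of $H$. They also determine the data of $(2,\dots,m)$ in $G'$. Moreover $\nabla H:=H(G)-H(G')=c[z^q]u(1)^2/v(1)$ is a function of $\tau(1)$. All these functions are polynomials, and so agree w.o.p.\ with kernels.

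For a random variable $\Psi$, held fixed in the differentiation, put $J_k(\Psi)=\partial_\beta^k\E_\beta\Psi$. This is invariant under relabeling of the vertices, and $|J_k(\Psi)|\le C(n\hat c)^k\|\Psi\|_2$. Consider the statement
\[
P(k,\theta):\qquad |J_k(\psi)|\le\hat c^{\,O(1)}n^\theta\quad\hbox{for every kernel }\psi .
\]
The statements $P(k,k)$ hold for all $k\ge0$. Since $f_n'(-\beta)=\E_\beta u_q(1)$, it is enough to prove $P(k,0)$ for all $k$. We assume $P(j,0)$ for $j<k$ and $P(k,\theta)$ for some $\theta>0$. We shall deduce $P(k,\theta')$ with $\theta'=\max(\theta-1/3,0)$.

Write $\Psi\equiv0$ if $|J_k(\Psi)|\le\hat c^{\,O(1)}n^{\theta'}$. Call $\Psi$ {\it negligible} if $J_j(\Psi)=O(n^{\theta-1/3})$ for all $j\le k$. Variables with $\|\Psi\|_2=O(n^{-k-1})$ are negligible. By hypothesis, so are functions of the data bounded by $n^{-2/5+o(1)}$.

\pf{Step 1: close vertices.} Let $\psi$ be a function of the data, bounded by $n^{o(1)}$, that vanishes unless two vertices of the tuple are close. We claim that $\psi$ is negligible.

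We may assume that $\psi$ vanishes unless the distance from $1$ to $2$ equals some $l\le q$. Then $\psi=\sum_P\Psi\prod_{e\in P}a_e$, where $\Psi=\psi/\max((A^l)_{12},1)$ and $P$ runs over the $O(n^{l-1})$ paths of length $l$ from $1$ to $2$ in the complete graph. For all $\beta$,
\[
\E_\beta\Big[\Psi\prod_{e\in P}a_e\Big]=\Big(\frac p{1-p}\Big)^l\,
\E_\beta\Big[\Psi(G+P)\,e^{-\beta(H(G+P)-H(G))}\prod_{e\in P}(1-a_e)\Big].
\]
Add the vertices of $P$ to the tuple and differentiate. The hypothesis applies to each term, and $n^{l-1}p^l=n^{-1+o(1)}$. The claim follows.

Thus every kernel equals, up to a negligible term, a kernel $\psi(\tau(1),\dots,\tau(m))$. For $i\ge2$ we may also exchange $\tau(i)$ and $\tau'(i)$. Call such a kernel {\it centered} if its $\bar\nu$-mean in each variable is zero. Every kernel of this form is a constant plus a sum of centered kernels in subsets of its variables. It remains to show that $\psi\equiv0$ for centered $\psi$.

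\pf{Step 2: conditional expectations.} Let $h=h(\tau(1),\tau'(2),\dots,\tau'(m))$ be a kernel and let $\cL=\cL_{\bar\nu}$. All operators act on the first variable of $h$.

Use (3.5) with $\nu=\bar\nu$. By Lemma 3.4, $\|\lambda\|\le n^{-1/3}$ w.o.p. Expand $e^\lambda$, the sum over $U$, and the geometric series for $1/N_1^{\bar\nu}(\Gamma)$ to a fixed large order. By (3.4) the remainder is $O(n^{-k-2})$ in $L^2$.

Each retained term is an average, over a bounded number of additional vertices, of a function of the data bounded by $n^{o(1)}$. Terms containing some $U\ne\emptyset$ are negligible, by Step 1 and the two bounds on $\|\Gamma_U\|$. Repeated vertices, and the missing mass $1/n$ of $\nu'$, also give negligible terms. The other terms are multilinear in $\nu'-\bar\nu$. By symmetry, for any kernel $\chi(\tau(1))$, the variable
\[
\chi\cdot\Big(\E_\beta[h|G']-\sum_{l=0}^{L}h_l\big(\tau(2),\dots,\tau(m+l)\big)\Big) \tag{3.6}
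\]
is negligible. Here $L$ is fixed, $h_l$ is centered in its last $l$ variables, and
\[
h_0=\cM(\bar\nu)(h),\qquad h_1=\cL h-\bar\nu(\cL h).
\]
Before centering, $h_l$ is $c^l$ times a fixed linear combination of products of one factor $N_h^{\bar\nu}(\delta_\sigma)$ and factors $N_1^{\bar\nu}(\delta_\sigma)\le1$, each $\sigma$ being a sum of new types divided by $c$. As $\Pi_{\bar\nu}$ and $\bar\nu$ have bounded moments, $h_l$ is a kernel. It is linear in $h$, so it is centered in the variables $2,\dots,m$ whenever $h$ is.

\pf{Step 3: centered kernels.} Let $\psi$ be centered, with $m$ variables. We may replace it by its average over all tuples of distinct vertices. Expand this average by inclusion-exclusion over partitions of $\{1,\dots,m\}$. A partition with $s$ singletons contributes at most $C\|\psi\|_\infty\|\nu_G-\bar\nu\|^sn^{-(m-s)/2}$. This is at most $n^{-2m/5+o(1)}$ w.o.p. Hence $\psi\equiv0$ if $m\ge3(k+1)$.

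We continue by downward induction on $m$. With ${\cal R}$ the right inverse of Lemma 3.2, put
\[
h=\psi+\cL\psi+\dots+\cL^{q-1}\psi+{\cal R}\cL^q\psi,\qquad\hbox{so that}\quad h-\cL h=\psi .
\]
If a function is bounded by a polynomial in the coordinates of index at most $a$, then its image under $\cL$ is bounded by $\hat c^{\,O(1)}$ times a polynomial in those of index at most $a-1$. So the bound on $\cL^q\psi$ does not grow in the first variable, and $h$ is a kernel. It is centered in the variables $2,\dots,m$.

Evaluate $h$ at $(\tau(1),\tau'(2),\dots,\tau'(m))$. For all $s$,
\[
\E_{\beta+s}\big[e^{s\nabla H}(h-\E_\beta[h|G'])\big]=0,
\]
because $H-\nabla H$ depends only on $G'$. Differentiate $k$ times at $s=0$. The terms containing a positive power of $\nabla H$ involve only $J_j$ with $j<k$, and are controlled by (3.6) and $P(j,0)$. Thus $h\equiv\sum_lh_l$.

For $l\ge2$, the kernel $h_l$ is centered and has more than $m$ variables, so $h_l\equiv0$. Relabel the vertex $m+1$ as $1$ in $h_1$. Since $\bar\nu(\psi)=0$, we obtain
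\[
\psi=h-\cL h\equiv\cM(\bar\nu)(h)-\bar\nu(\cL h)=(\cM(\bar\nu)-\bar\nu)(h).
\]
By Lemma 3.4 the last function is bounded by $n^{-2/5+o(1)}$, so it is negligible. This completes the induction. \hfill$\Box$

\section{Limits of the free energy and of the cumulants}

\subsection{Main results}

\st{Theorem 4.1.} {\it Let $q\ge2$. There are real analytic functions $\Phi_j(t,p)$ on $(-\infty,0]\times[0,1]$ with the following property. For every $T>0$ there is $c_0$ such that, for all $k\ge0$ and $K\ge1$,
\[
\sup_{-T\le t\le0}\Big|f_n^{(k)}(t)-\sum_{j<K}c^{-j}\,\partial_t^k\Phi_j(t,p)\Big|\le C(q,T,k,K)\,c^{-K} \tag{4.1}
\]
whenever $0<p<1$ and $c=np\ge c_0$. The leading term is determined by $\Phi_0(0,p)=0$ and $\partial_t\Phi_0=x^q$, where $x=x(-t,p)$ solves (2.2).}

\pf{Corollary of Theorem 4.1.} In the full and dilute regimes, $f_n$ converges with all its derivatives, locally uniformly on $(-\infty,0]$, to $\Phi_0(t,p)$ and $\Phi_0(t,0)$ respectively. So for small $|t|$, $t\le0$, the formal cumulant series of \cite{K} converges to the free energy. For $p=0$, equation (2.2) is the P\'olya-type equation $x=\exp(2qtx^{q-1})$ found in \cite{K} by counting diagrams. Lagrange inversion gives
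\[
\Phi_0(t,0)=\sum_{k\ge1}2^{k-1}q^k\big((q-1)k+1\big)^{k-2}\,\frac{t^k}{k!}
\]
near zero, in agreement with \cite{K2}.

\st{Theorem 4.2.} {\it Let $p=c/n$ with $c>0$ fixed.

A) The limit $f(t)=\lim_{n\to\infty} f_n(t)$ exists for every $t\le0$.

B) There is $T(c)\in(0,\infty]$ such that $f$ is infinitely differentiable on $(-T(c),0]$, and $f_n^{(k)}\to f^{(k)}$ locally uniformly there for every $k$. One can take $T(c)\to\infty$ as $c\to\infty$, and $T(c)=\infty$ if $q=2$.

C) If $q=7$ and $c$ is sufficiently large, then $f$ is not differentiable at some $t<0$.}

\medskip
Part C is proved in Section 5.

\subsection{Proof of Theorem 4.1 and of Theorem 4.2 A, B}

For a fixed set $F$ of edges put $\hat a_e=a_e/p-x$, $\hat a_F=\prod_{e\in F}\hat a_e$ and $m(F)=\E_\beta\hat a_F$.

\st{Lemma 4.3.} {\it Each $m(F)$ has an expansion to all orders in $1/c$, uniform in $p$ and in $\beta\le T$. Its coefficients are analytic in $(\beta,p)\in[0,\infty)\times[0,1]$.}

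\pf{Proof.} Condition on the edges outside $F$. By domination, the conditional mean of $|\hat a_F|$ is at most $2^{|F|}$. The edges of $F$ have the product Bernoulli$(px)$ law reweighted by $e^{-\beta\eta}$, where
\[
\eta=H(G)-H(G-F)-y_*\sum_{e\in F}a_e .
\]
Let $\bar\eta$ be the maximum of $|\eta|$ over these edges. By Lemma 2.2 and the remark after (2.3), $\|\bar\eta\|_r=O(c^{-2/5})$. The polynomial $\eta$ has degree at most $q$. Hence $\hat a_F\eta^l$ has mean zero under the product law if $ql<|F|$. Expanding the exponential when $\bar\eta\le1$, and using the bound $2^{|F|}$ otherwise, we get
\[
m(F)=O\big(c^{-2|F|/(5q)}\big). \tag{4.2}
\]

Let $e=ij\in F$ and $F'=F\setminus\{e\}$. By (2.1) and Taylor's formula,
\[
m(F)=\sum_{l=1}^L\frac{\varphi^{(l)}(y_*)}{l!}\,\E_\beta\big[\hat a_{F'}(\nabla_eH-y_*)^l\big]+O(c^{-2L/5}). \tag{4.3}
\]
Write $(\nabla_eH)^l$ as a sum over $l$-tuples of walks that use $e$. Substitute $a_{e'}=p(\hat a_{e'}+x)$ for $e'\notin F$, and $\hat a_{e'}a_{e'}=(1-px)(\hat a_{e'}+x)$ for $e'\in F'$. Let $F$ have $v$ vertices. A shape with $s$ new vertices and $s'\ge s$ new edges carries the factor
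\[
c^{\,s-(q-1)l}\,p^{s'-s}\prod_{b=0}^{s-1}\big(1-(v+b)p/c\big).
\]
This is a polynomial in $p$ and $1/c$. It is divisible by $1/c$ unless $s=(q-1)l$, that is, unless the walks are paths with disjoint sets of new vertices.

Modulo $1/c$, we may therefore replace $(\nabla_eH-y_*)^l$ in (4.3) by a product of $l$ factors on disjoint sets of new vertices. Each factor is the sum, over the $2q$ positions and directions of $e$ in a path, of $\prod_{e'}(\hat a_{e'}+x)-x^{q-1}$, where $e'$ runs over the other edges of the path. Every resulting monomial has at least $|F'|+l$ edges. Collecting those with exactly $|F|$ edges gives
\[
m(F)+\gamma\big[m(F_i)+m(F_j)+(q-2)m(F_\circ)\big]=S_1+c^{-1}S_2+O(c^{-2L/5}), \tag{4.4}
\]
where now $\gamma=2\beta(q-1)x^{q-1}(1-px)\ge0$. Here $F_i$ is $F'$ with an edge from $i$ to a new vertex, and $F_\circ$ is $F'$ with an isolated edge. The terms $S_1,S_2$ are finite linear combinations of values $m(F'')$, with $|F''|>|F|$ in $S_1$. Their coefficients are polynomial in $1/c$ and analytic in $(\beta,p)$.

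If $e$ is isolated in $F$, the left-hand side of (4.4) is $(1+q\gamma)m(F)$. If exactly one end of $e$ has degree one, it is $(1+\gamma)m(F)+(q-1)\gamma m(F_\circ)$. So we can solve (4.4) first for graphs with an isolated edge, then for graphs with a pendant edge, and then for all graphs with $|F|$ edges.

Suppose that all $m(F)$ have expansions with error $O(c^{-K})$, as they do for $K=0$. For large $|F|$, (4.2) is an expansion with error $O(c^{-K-1})$. Downward induction on $|F|$ in (4.4), with $L$ large, gives one for every $F$. \hfill$\Box$

\pf{Proof of Theorem 4.1.} The same sum over shapes writes $f_n'(-\beta)=\E_\beta u_q(1)$ as a finite combination of the $m(F)$, with coefficients polynomial in $x$, $p$ and $1/c$. Its leading term is $x^q$ by Lemma 2.2. Integration in $t$ defines the $\Phi_j$ and proves (4.1) for $k=0$.

Let $R=f_n-\sum_{j<K'}c^{-j}\Phi_j$. On $[-T,0]$ we have $\|R\|_\infty=O(c^{-K'})$. Lemma 3.1 gives $\|R^{(k+1)}\|_\infty=O(c^{M})$, with $M$ independent of $K'$. Taylor's formula yields
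\[
\|R^{(k)}\|_\infty\le C\big(\delta^{-k}\|R\|_\infty+\delta\|R^{(k+1)}\|_\infty\big),\qquad 0<\delta\le1 .
\]
Take $\delta=c^{-K-M}$ and $K'\ge K+k(K+M)$. \hfill$\Box$

\pf{Proof of Theorem 4.2 A, B.} By \cite{BC}, the empirical neighborhood distribution of $G(n,c/n)$ satisfies a large deviation principle in the local weak topology, with speed $n$ and a good rate function. By Varadhan's lemma, the free energy of $H_M=c\sum_i\min(u_q(i),M)$ has a limit.

Both $H_M$ and $H-H_M$ are increasing. Jensen's inequality under the Gibbs measure of $H_M$, followed by domination, gives
\[
0\le\log\E e^{-\beta H_M}-\log\E e^{-\beta H}\le\beta\,\E(H-H_M)\le Cn/M .
\]
This proves A. Part B follows from A, Lemma 3.1 and the Arzel\`a-Ascoli theorem. \hfill$\Box$

\subsection{Central Limit Theorem}

Let $\beta\ge0$, $c\to\infty$ and $p\to p_0\in[0,1)$, and put $x=x(\beta,p_0)$. Under $\PP_\beta$ we have the convergence in law
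\[
\frac{H-\E_\beta H}{\sqrt{nc}}\ \to\
{\cal N}\Big(0,\ \frac{2q^2x^{2q-1}(1-p_0x)}{1+2\beta q(q-1)x^{q-1}(1-p_0x)}\Big). \tag{4.5}
\]
Indeed, by (4.1) the cumulants of order $k\ge3$ are $O((nc)^{1-k/2})$, and the variance tends to $\partial_t(x^q)$. In the sparse regime the same holds for $\beta<T(c)$, with variance $f''(-\beta)$.

\section{Phase transition in the sparse model}

In this section $q=7$, and auxiliary letters have new meanings. We fix a large integer $d$ and let $n\to\infty$. Constants are absolute, and $o(1)$ refers to $n\to\infty$ followed by $d\to\infty$.

The idea is to find parameters at which the degrees are $d$ and $d+1$, and the vertices of degree $d$ span paths and cycles. The ends of the paths repel other ends and the vertices next to ends. In a path with three vertices, the two ends share their neighbor. This reduces the repulsion but costs entropy, and the competition produces a jump.

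A vertex is {\it low} if its degree is $d$, {\it high} if its degree is $d+1$, and {\it irregular} otherwise. Let $n_L,n_H$ count low and high vertices, and let $e$ count edges. Let $L$ be the graph on the low vertices formed by the edges both of whose endpoints have at most $1000$ low neighbors. It has $m$ edges and degrees $\ell_u$. An edge is {\it wrong} if it is neither in $L$ nor of low-high type. Put
\begin{align*}
w&=\#\{\hbox{wrong edges}\}+d\cdot\#\{\hbox{irregular vertices}\},\\
B&=w+\#\{u\hbox{ low}:\ell_u\notin\{1,2\}\}+\#\{\hbox{components of $L$ that are single edges}\}.
\end{align*}
An {\it end} is a low vertex with $\ell_u=1$. Let $N$ count the ends, and let $N_3$ count the components of $L$ that are paths with three vertices. For a high vertex $h$, let $N_h$ count its neighbors that are ends. Let $N_h'$ count its other neighbors that are adjacent in $L$ to an end. The number of {\it conflicts} is
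\[
K=\sum_{h:\,N_h\ge1}(N_h-1+N_h').
\]

Put $\bar N=2n_L-2m=N+O(B)$ and $n^0=(d+1)n/(2d-1)$. We have $n_L+n_H=n+O(w/d)$, and counting the low-high edges from both sides gives
\[
n_L=n^0-\frac{\bar N}{2d-1}+O(w/d),\qquad
m=n^0-\Big(\frac12+\frac1{2d-1}\Big)\bar N+O(w/d). \tag{5.1}
\]
Let $d_u$ denote degrees in $G$ and $n_{\rm is}$ the number of isolated vertices. Define
\[
\Gamma=d(d+1)n-(2d+1)e=d(d+1)n_{\rm is}+\sum_{uv\in G}\Big[d(d+1)\Big(\frac1{d_u}+\frac1{d_v}\Big)-2d-1\Big]. \tag{5.2}
\]
Low-low, low-high and high-high edges contribute $1$, $0$ and $-1$ respectively. Hence $\Gamma=m+O(dw)$.

\subsection{Graphs of small energy}

\st{Lemma 5.1.} {\it There are $\mu=(14+o(1))d^6$ and $\kappa$, depending only on $d$, and an absolute $\eta>0$ such that $\cH=Y-\mu e-\kappa n$ satisfies
\[
\cH\ge\eta(d^2B+K)-CN \tag{5.3}
\]
for every graph. If $B=K=0$, then $|\cH|\le CN$.}

\pf{Proof. Step 1: a sum of non-negative terms.} We count walks through the stationary random walk, in the spirit of \cite{AHL}. A {\it window} is a walk $(v_1,\dots,v_6)$, with degrees $d_i$ and mass $\pi=(d_2d_3d_4d_5)^{-1}$. In each position, every directed edge has total mass one. Let $r=1+1/d$, $d_i=dr^{\xi_i}$, and
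\begin{gather*}
\phi(\xi)=r^\xi-r^2-(\xi-2)(r^3-r^2),\qquad \psi(\xi)=r^{-\xi}-1+\xi(1-1/r),\\
\Omega=d^6\Big[\phi\Big(\sum\xi_i\Big)+r^3\sum\psi(\xi_i)\Big]=\prod d_i+d^7r^3\sum\frac1{d_i}-d^6(3r^2+4r^3).
\end{gather*}
Summation over the windows gives the identity
\[
\cE:=Y-2d^6(3r^2+4r^3)e+6d^7r^3n=\sum\pi\,\Omega+6d^7r^3n_{\rm is}. \tag{5.4}
\]
The function $\phi$ is convex, vanishes at $2$ and $3$, and is at least $-(1/8+o(1))d^{-2}$. The function $\psi$ is convex, vanishes at $0$ and $1$, and is at least $(1-o(1))d^{-2}$ at irregular vertices. Hence $\Omega\ge\frac12d^6\sum\psi(\xi_i)\ge0$. If a window has no irregular vertex and has two or three high entries, then $\Omega=0$. Otherwise $\Omega\ge d^4/3$.

\pf{Step 2: wrong edges.} Let $\cE^0$ be the sum of $\pi\Omega$ over the windows without wrong edges. We claim that for $60\le a\le80$
\[
\cE-\cE^0\ge ad^2(\Gamma-m)+d^2w. \tag{5.5}
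\]
By (5.2), high-high edges contribute negatively to the right-hand side. Isolated vertices are paid for by the last term of (5.4). We use half of the weight of the windows with wrong edges for each of the two other contributions.

Consider an irregular vertex of degree $k\ge1$, and let $y=(d/k-1)_+$. Together with its edges it contributes at most $d^3+Ckd^2(1+dy)$. If $y>0$, then $y\ge1/d$ and $\psi\ge y-\log(1+y)\ge y/(4d)$. So Step 1 provides at least $\frac12d^6k\psi\ge kd^4(1+dy)/16$ for this vertex, which is enough.

A wrong low-low edge $vu$ contributes at most $81d^2$. Say $u$ has more than $1000$ low neighbors. Let $P$ be the probability that the first two steps of the random walk from $v$ both reach high vertices. If $P\le1/2$, take the windows $(v_1,v_2,v,u,v',u)$ with $v'$ low and $v_1,v_2$ not both high. Their mass is at least $500/d^2$, so they provide $500d^2/3>162d^2$. If $P>1/2$, take the windows with $v_3=v$ and $v_1,v_2,v_4,v_5$ high. They provide at least $d^5/12$, which pays for all edges at $v$. This proves (5.5).

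\pf{Step 3: computation of $\cE^0$.} Only windows with at most one high entry contribute. The product $\pi\Omega$ equals $1$ if that entry is interior, $r$ if it is first or last, and $2r+1$ if there is none.

Let $Y_j(L)$ count the $j$-step walks in $L$, and let $s_u$ count the two-step walks in $L$ from $u$. A low vertex $u$ has $d-\ell_u$ high neighbors and a high vertex has $d+1$ low neighbors, up to a total deficit of $2w$. The degrees of $L$ are bounded. Therefore
\[
\cE^0=2d(d+1)Y_3(L)+2\sum_h\Big(\sum_{u\sim h}\ell_u\Big)\Big(\sum_{u\sim h}s_u\Big)+Y_5(L)+O(dw),
\]
where $h$ is high and $u$ is low. Put $x_u=\ell_u-2$ and $z_u=\sum_{uv\in L}x_v$, so that $s_u=4+2x_u+z_u$. Define
\[
Q=\sum_u(x_u+x_u^2),\quad R=\sum_ux_uz_u,\quad X_h=\sum_{u\sim h}x_u,\quad Z_h=\sum_{u\sim h}z_u .
\]
Then $Q,R=O(B)$, and direct expansion gives
\begin{gather*}
Y_3(L)=8n_L-8\bar N+4Q+R,\qquad Y_5(L)=32n_L+O(N+B),\\
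\sum_hX_h=-(d-1)\bar N+O(B),\qquad \sum_hZ_h=(d-2)(Q-\bar N)+O(B).
\end{gather*}
Put $V_h=X_h(2X_h+Z_h+2)$. With (5.1), we obtain
\[
\cE^0=\alpha n-\alpha'\bar N+2d^2(6Q+R)+2\sum_hV_h+O(dB+N),
\]
where $\alpha$ and $\alpha'=36d^2+O(d)$ depend only on $d$. By (5.1) again, $\alpha n-\alpha'\bar N=ad^2m+\alpha''n+O(dw)$ with $a=72+O(1/d)$. Define $\cH=\cE-ad^2\Gamma-\alpha''n$. It has the required form, and (5.5) gives
\[
\cH\ge d^2w+2d^2(6Q+R)+2\sum_hV_h-C(dB+N). \tag{5.6}
\]
If $B=0$, then $\cH=2\sum_hV_h+O(N)$.

\pf{Step 4: the terms $V_h$.} Let $p_u=\max(0,x_u,x_u+z_u)$. We have
\[
V_h\ge-\sum_{u\sim h}\big[2(d+1)p_u+(z_u)_+\big].
\]
Indeed, if $X_h\ge0$, then $z_u\ge-2-x_u$ gives $V_h\ge-2(d+1)X_h$. If $X_h=-1$, then $V_h=-Z_h$. If $X_h\le-2$, then $2X_h+Z_h+2\le X_h+Z_h$ and $|X_h|\le2(d+1)$. It follows that $\sum_h(V_h)_-\le2d^2\sum_up_u+O(dB)$.

Next we show that
\[
6Q+R-2\sum_up_u\ge2(B-w).
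\]
An isolated vertex of $L$ contributes $12$, and a single-edge component contributes $2$. Always $p_u\le(x_u)_++\sum_{uv\in L}(x_v)_+$, while $p_u=(x_v-1)_+$ for an end attached to $v$. So we may charge a vertex $v$ with $x_v=x\ge1$ the amount $2x$ for itself and at most $4x-2$ for each neighbor, negative terms of $R$ included. This leaves $6x+6x^2-2x-(x+2)(4x-2)\ge4$.

Thus (5.6) gives $\cH\ge\frac12d^2B+2\sum_h(V_h)_+-CN$. For all but $O(dB)$ high vertices $h$, the low neighbors of $h$ and their neighbors in $L$ have $x\in\{0,-1\}$. For these $h$, we have $V_h\ge N_h(2N_h-2+N_h')$, which is at least the contribution of $h$ to $K$. The other high vertices contribute $O(d^2B)$ to $K$. This proves (5.3). If $B=K=0$, all the $V_h$ vanish. \hfill$\Box$

\subsection{Number of graphs}

Let $\sqrt{\log d}\le b\le2\sqrt{\log d}$. For a family $\cF$ of graphs, put
\[
\omega(\cF)=\sum_{G\in\cF}n^{-e}\exp(-b\cH),\qquad N_*=\frac{n\log d}{d^2},\qquad U=N_*\log d .
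\]

\st{Lemma 5.2.} {\it There is $s=O(d\log d)$, depending only on $d$, such that the following hold.

A) There are families $\cF_\pm$ with $B=K=0$, on each of which $e$, $Y$ and $N=(1\pm0.1)N_*+O(d)$ are constant, and
\[
\log\omega(\cF_-)\ge ns-(1.08+o(1))U,\qquad \log\omega(\cF_+)\ge ns-(1.87+o(1))U .
\]

B) For fixed $C'$, the family $\cF$ of all graphs with $|N-N_*|\le C'(n/d^3+dB)$ satisfies $\log\omega(\cF)\le ns-(1.5-o(1))U$.}

\pf{Proof.} We fix the values of all the counting parameters, which have only polynomially many possibilities. We first show that
\[
\log\sum n^{-e}\le ns+\Big(\frac32N-2N_3\Big)\log d+O(N+B\log d+n/d^2). \tag{5.7}
\]
We use repeatedly the inequality $n^k/k!\le d^{2k}\exp(n/d^2)$. It shows that the choice of the irregular vertices, of the wrong edges with their weights $1/n$, and of the values $\ell_u\notin\{1,2\}$ is absorbed in the error term. The low vertices are chosen in at most $\binom n{n_L}$ ways.

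For $L$, choose the three-vertex paths and the other ends, and pair the remaining half-edges. With the weight $n^{-m}$, this gives at most
\[
\frac{n^{N_3}}{N_3!}\cdot\frac{n^{N-2N_3}}{(N-2N_3)!}\cdot\frac{(2m'-1)!!}{n^{m'}\,2^{n_L-2N-B}},\qquad m'=m-2N_3 .
\]
The first two factors contribute $2(N-N_3)\log d$ to (5.7). By (5.1) and Stirling's formula, the logarithms of the last factor and of $\binom n{n_L}$ are fixed multiples of $n$, up to the error term.

The numbers $r_v$ of low-high edges at the low and high vertices are now prescribed. Let $M$ be the total number of these edges. Their weight is at most $n^{-M}M!/\prod r_v!$. By (5.1),
\[
M=M_0+N/2+O(N/d+B),\qquad M_0=(d+1)(n-n^0).
\]
The function $\lambda(j)=\log(j!/d^j)$ satisfies $\lambda(j')=O(d)$ and $\lambda(j)-\lambda(j')=O(|j-j'|)$ for $0\le j\le d+1$ and $j'\in\{d-2,d+1\}$. So the logarithm of this weight is a fixed multiple of $n$, minus $(M-M_0)\log d$, up to the error term. Adding the fixed multiples defines $s$ and proves (5.7).

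We now account for the conflicts, assuming $B\le n/d^3$, $N=yN_*$ with $1/2\le y\le2$, and $N_3=y_3N_*$. Generate the low-high edges by a uniform pairing of half-edges. Expose first the $I=(1+o(1))dN$ half-edges of the ends. Then expose the $I'=(1+o(1))d(N-N_3)$ half-edges of the other vertices adjacent in $L$ to ends. The number $K$ counts the steps that reach a high vertex already joined to an end.

Note that $U=o(I)$. As long as there have been at most $U$ conflicts, the probability of a conflict at step $i$ is $(d\min(i,I)+o(dI))/M=o(1)$. The sum of these probabilities is
\[
(1+o(1))\frac dM\Big(\frac{I^2}2+II'\Big)=(3y^2-2yy_3+o(1))U .
\]
Pairings with $K>U$ have $\exp(-b\eta K)\le\exp(-b\eta U)$, and $b\to\infty$. Successive conditioning now shows that the probability of $K=0$ and the mean of $\exp(-b\eta K)$ are both $\exp\{-(3y^2-2yy_3+o(1))U\}$. Also $bN=o(U)$. Together with (5.7) and (5.3), this bounds $\log\omega$ by $ns+(g(y,y_3)+o(1))U$, where
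\[
g(y,y_3)=\tfrac32y-3y^2+2(y-1)y_3. \tag{5.8}
\]

In part B, if $B\le n/d^3$, then $y=1+o(1)$ and $g=-1.5+o(1)$. If $B>n/d^3$, then $N=O(Bd\log d)$. In that case the term $-b\eta d^2B$ from (5.3) dominates all terms other than $ns$, and also dominates $U$. This proves B.

For part A, choose an even $N$ within $O(d)$ of $(1\pm0.1)N_*$ such that $n_L=n^0-N/(2d-1)$ is an integer. For $\cF_-$, let $L$ consist of $N/2$ paths with at least four vertices each. For $\cF_+$, let it consist of $N/2$ paths with three vertices and one cycle. The numbers of choices are
\[
\frac{n_L!}{2^{N/2}(N/2)!}\binom{n_L-3N/2-1}{N/2-1}\qquad\hbox{and}\qquad
\frac{n_L!}{2^{N/2}(N/2)!\,(2n_L-3N)} .
\]
By Stirling's formula they match the upper estimates up to a factor $\exp(o(U))$.

Condition the pairing on the numbers of half-edges that join each high vertex to ends, to neighbors of ends in $L$, and to other low vertices. These numbers determine $K$, and leave three independent uniform bipartite pairings. Such a pairing with degrees at most $d+1$ is simple with probability bounded below in terms of $d$, once the number of edges is large \cite{BBK}. Finally, fixing $Y$ loses only a polynomial factor. So (5.8) is attained, with $g(0.9,0)=-1.08$ and $g(1.1,0.55)=-1.87$. \hfill$\Box$

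\subsection{Proof of Theorem 4.2 C}

Given a large $c$, choose $d$ so that $b=\mu^{-1}\log c$ lies in $[\sqrt{\log d},2\sqrt{\log d}]$. Suppose that $f$ is differentiable on $(-\infty,0)$. It is convex, so $f'$ is continuous. Since $f$ is non-decreasing and $f\ge-1/2$ (consider the empty graph), we have $f'(-\infty)=0$. Part B of the theorem gives $f'(0)=\lim\E u_7(1)\ge1$.

Let $Y_\pm$ be the values of $Y$ on $\cF_\pm$, and let $\bar Y=(Y_++Y_-)/2$. Along a subsequence, $\bar Y/(nc^7)$ converges to a point of $(0,1)$, which equals $f'(-\beta)$ for some $\beta>0$. By the exponential Chebyshev inequality, there is $\varepsilon_n\to0$ such that $\cF_0=\{|Y-\bar Y|\le\varepsilon_nn\}$ has $\PP_\beta$-probability tending to one.

As $c^e=\exp(b(Y-\kappa n-\cH))$, the probability $\PP_\beta(G)$ is proportional to
\[
(1-c/n)^{-e}\,\exp\big((b-\beta c^{-6})Y\big)\cdot n^{-e}\exp(-b\cH).
\]
The first factor is bounded on our three families as $n\to\infty$. Thus the inequality $\PP_\beta(\cF_0)^2\ge\frac14\PP_\beta(\cF_+)\PP_\beta(\cF_-)$ implies
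\[
2\log\omega(\cF_0)\ge\log\omega(\cF_+)+\log\omega(\cF_-)-o(U)\ge2ns-(2.95+o(1))U. \tag{5.9}
\]

The sum of $n^{-e}$ over all graphs is at most $\exp(n/2)$. So graphs with $\cH>d^2n$ contribute negligibly to $\omega(\cF_0)$. The other graphs of $\cF_0$ have $|\cH|\le d^2n$. For them $e$ is within $O(n/d^4)$ of the average of its values on $\cF_\pm$, and so $\Gamma$ is within $O(n/d^3)$ of the corresponding average. Relations (5.1) and (5.2) then give $N=N_*+O(n/d^3+dB)$. By Lemma 5.2 B,
\[
2\log\omega(\cF_0)\le2ns-(3-o(1))U .
\]
This contradicts (5.9) for large $d$. \hfill$\Box$

\section{Summary}

For the model of $q$-step walks, the convergence of cumulants proved in \cite{K} at zero coupling holds at every negative coupling as soon as the mean degree tends to infinity. The free energy and all its derivatives have complete expansions in the inverse mean degree, and a single formula covers the full, dilute and large-degree sparse regimes. The Central Limit Theorem under the Gibbs measure follows.

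At fixed mean degree, the free energy exists on the negative half-line, and its one-sided derivatives at zero are the limiting cumulants of \cite{K}. Convergence of all derivatives holds on the whole half-line for $q=2$, but fails for $q=7$ and large $c$. We have not determined which other values of $q$ have such a transition, and we have not treated the closed-walk model ${\rm Tr}\,A^q$ of \cite{K}.

\end{document}
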